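\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\VA}{\mathsf{VA}}
\newcommand{\VAl}{\mathsf{VA}^{\lambda}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Path}{P_4^{\circ}}
\newcommand{\sli}{strongly $\lambda$-independent}
\DeclareMathOperator{\bin}{bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Removing Silent Transitions with Left Corners and Tail Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zetzsche determined which storage mechanisms, in a class that includes
pushdowns and blind counters, allow silent transitions to be removed from
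valence automata. We give a short proof of this characterization.

For stacks, we pass to a grammar, apply a left-corner transformation, and run
the result as a recursive program with tail calls. Both kinds of counters are
handled by a single extremal argument. The negative half of the
characterization follows from a direct simulation of counter machines.
\end{abstract}

\section{Introduction}
A transition of an automaton is silent if it reads no input. We study when such
transitions can be avoided without changing the storage mechanism. If they can,
every accepted word has a computation of linear length, and this bounds the
complexity of the membership problem.

The classical answers are due to Greibach. Silent transitions are dispensable
for a pushdown~\cite{Greibach1965} and for blind counters~\cite{Greibach1978},
but not for partially blind counters~\cite{Greibach1978,Jantzen1979}. Normal
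forms that combine context-free grammars with blind counters were obtained by
Fernau and Stiebe~\cite{FernauStiebe2002} and by Hoogeboom~\cite{Hoogeboom2002}.

Zetzsche~\cite{Zetzsche2013} placed Greibach's results in the framework of
valence automata, where the storage is a monoid defined by a graph. His main
theorem says that, within a natural class of graphs, a single induced subgraph
on four vertices is the only obstruction to removing silent transitions. The
storage mechanisms that avoid it arise by repeatedly adding a blind counter or
forming a stack whose entries are storages of the previous kind.

The hardest part of his proof concerns stacks. It first develops a normal form
for rational subsets of the monoids involved. It then keeps representations of
rational sets on the stack, manipulates them with eleven kinds of operations,
and reschedules these operations so that boundedly many occur between two input
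letters. The proof also has separate constructions for the two kinds of
counters, a confluence argument for trace rewriting, and an appeal to an
undecidability theorem of Lohrey and Steinberg~\cite{LohreySteinberg2008}.

We keep Zetzsche's induction and simplify its steps. Stacks need no normal form
for rational subsets and no rescheduling: three kinds of silent transitions
suffice, and one sees directly that at most two can be taken in a row. One lemma
covers both kinds of counters. Trace rewriting and the theorem of Lohrey and
Steinberg are replaced by short direct arguments. Besides textbook facts, we use
only Parikh's theorem and the undecidability of halting for counter machines.
These comparisons refer to~\cite{Zetzsche2013}. The subject is taken up again in
the dissertation~\cite{Zetzsche2016}, whose text was not available to us; we know
of no other proof.

Section~\ref{sec:notions} fixes notation, and Section~\ref{sec:results} states
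the theorems and explains the ideas and their origins.
Sections~\ref{sec:semilinear}--\ref{sec:normal} provide the tools, and
Section~\ref{sec:silent} removes the silent transitions.

\section{Basic Notions}\label{sec:notions}
We write $\lambda$ for the empty word, $\Psi(w)$ for the vector of letter counts
of a word $w$, and $\One$ for the trivial monoid. Alphabets are finite and
nonempty.

\paragraph{Graphs}
Graphs are finite and undirected and may have loops. A vertex is adjacent to
itself exactly when it is looped. The monoid $\M\Gamma$ of a graph $\Gamma$ has
two generators $a_v,\bar a_v$ for each vertex $v$, called the \emph{letters of
$v$}. Its defining relations are $a_v\bar a_v=1$, and $xy=yx$ whenever $x$ and
$y$ are letters of adjacent vertices.

A single looped vertex yields $\Z$, a \emph{blind counter}. A single unlooped
vertex yields the bicyclic monoid $\B$, a \emph{partially blind counter}. In both
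cases we call the generators $a,\bar a$ and read them as increment and
decrement. In $\B$, a word equals $\bar a^ia^j$, where $i$ and $j$ are the amounts
by which the first and the last counter value exceed the lowest one. These
normal forms are distinct. Adding to $\Gamma$ a looped vertex adjacent to all
others turns $M=\M\Gamma$ into $M\times\Z$. Adding an isolated unlooped vertex
turns it into the free product $M*\B$, which contains $M$ as a submonoid.

\paragraph{Semilinear Sets}
A subset of $\Z^d$ is \emph{linear} if it has the form $b+\langle P\rangle$, where
$\langle P\rangle$ consists of all sums of elements of a finite set $P$ of
\emph{periods}. Finite unions of linear sets are \emph{semilinear}. Sums of
semilinear sets are semilinear, and so is each \emph{slice} $\{c\mid(z,c)\in O\}$
of a semilinear set $O$, where $z$ fixes some coordinates. Indeed, for linear $O$
the slice is an affine image of the set of solutions in $\N$ of a system of
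linear equations, and that set is semilinear~\cite{GinsburgSpanier1966}.

Parikh's theorem~\cite{Parikh1966} states that the image of a context-free
language under a morphism into $\Z^d$ is semilinear. Conversely, let $U$ be the
alphabet of unit vectors of $\Z^d$ and their negatives. Every semilinear set is
the image of a regular language over $U$ under summation.

\paragraph{Valence Automata}
A \emph{valence automaton} over a monoid $M$ is a finite automaton whose edges
each carry an input word and an element of $M$. It accepts the words read along
paths from the initial state to a final state whose monoid elements multiply to
$1$. An edge reading $\lambda$ is a \emph{$\lambda$-transition}, and an automaton
without such edges is \emph{$\lambda$-free}. The class of languages accepted over
$M$ is $\VAl(M)$, and the class accepted by $\lambda$-free automata is $\VA(M)$.

A \emph{transducer} over $M$ has finitely many states, some initial and some
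final, and finitely many edges $(p,x,m,O,q)$. Here $p,q$ are states,
$x\in X\cup\{\lambda\}$ is the input, $m\in M$, and $O\subseteq\Z^d$ is
semilinear. A \emph{computation} is a path together with a choice of an element
of $O$ on each edge. Its \emph{output} is the sum of the chosen elements. It is
\emph{valid} if its monoid elements multiply to $1$, and \emph{accepting} if it
is valid and leads from an initial to a final state. The transducer
\emph{performs} the set $T\subseteq X^*\times\Z^d$ of input--output pairs of its
accepting computations. Such sets are called \emph{$M$-transductions}.

\section{Results}\label{sec:results}
\paragraph{Main results}
Let $\Path$ be the path on four vertices whose two inner vertices are looped and
whose two ends are not. The main theorem of~\cite{Zetzsche2013} is as follows.

\begin{theorem}[Zetzsche]\label{thm:main}
Suppose that the looped vertices of $\Gamma$ are pairwise adjacent and its
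unlooped vertices are pairwise non-adjacent. Then the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\VA(\M\Gamma)=\VAl(\M\Gamma)$.
\item All languages in $\VAl(\M\Gamma)$ are context-sensitive.
\item All languages in $\VAl(\M\Gamma)$ belong to $\NP$.
\item All languages in $\VAl(\M\Gamma)$ are decidable.
\item No induced subgraph of $\Gamma$ is isomorphic to $\Path$.
\end{enumerate}
\end{theorem}

The second result of that paper follows by a counting argument, which we include
for completeness.

\begin{theorem}[Zetzsche]\label{thm:second}
Suppose that all distinct vertices of $\Gamma$ are adjacent. Then
$\VA(\M\Gamma)=\VAl(\M\Gamma)$ holds exactly when at most one vertex is unlooped.
\end{theorem}

\paragraph{Key technical ingredients}
We use Zetzsche's induction hypothesis, restricted to nonempty inputs and to
outputs in $\Z^d$.

\begin{definition}
A monoid $M$ is \emph{\sli} if, for all $X$ and $d$, every $M$-transduction
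$T\subseteq X^+\times\Z^d$ is performed by a $\lambda$-free transducer over $M$.
\end{definition}

The first ingredient, and the main simplification, is the step from $M$ to
$M*\B$. A transducer over $M*\B$ amounts to a grammar whose right-hand sides are
given by transducers over $M$; this viewpoint occurs
in~\cite{Zetzsche2013,Zetzsche2015}. We make every right-hand side begin with a
terminal, using a weighted form of the left-corner
transformation~\cite{Rosenkrantz1967,RosenkrantzLewis1970}. Only afterwards do we
apply the induction hypothesis, to the right-hand sides. When the grammar is run
as a recursive program, every call is then followed at once by an input letter.
The one remaining source of long silent paths is a cascade of returns, and the
familiar device of tail calls removes it. The encoding of return addresses by
powers of a generator of $M$ is taken from~\cite{Zetzsche2013}.

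Second, a counter is first treated as an output coordinate and then put back
into the storage. This requires that it change by a bounded amount per letter.
As in~\cite{Zetzsche2013}, we allow periods to be moved between steps, which for
$\B$ means delaying increments and advancing decrements. We then keep the counter
as close to zero as possible. This one choice gives the bound for both $\Z$ and
$\B$.

Third, we describe the words equal to $1$ in $\M\Gamma$ by arcs joining letters
that cancel. This adapts a standard argument for graph groups (for their
cancellation criterion, see~\cite{Wrathall1988}). It yields the complexity
bounds, the bracket structure of $M*\B$, and two zero tests in the presence of
$\Path$. The idea of simulating counters along a path on four vertices goes back
to Aalbersberg and Hoogeboom~\cite{AalbersbergHoogeboom1989}; see
also~\cite{LohreySteinberg2008,Zetzsche2017}.

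\section{Semilinear Outputs}\label{sec:semilinear}
We need to know that certain sets of outputs may be used as edge labels. For
$T\subseteq X^*\times\Z^d$, let $\Psi(T)=\{(\Psi(w),c)\mid(w,c)\in T\}$.

\begin{lemma}\label{lem:context-free}
The outputs of the accepting computations of a transducer over $\One$ or $\B$
form a semilinear set.
\end{lemma}
\begin{proof}
Ignore the input, and replace each output set by a finite automaton that spells
its elements over $U$. The result is a pushdown automaton, so Parikh's theorem
applies.
\end{proof}

\begin{lemma}\label{lem:parikh}
If $M$ is \sli{} and $T$ is an $M$-transduction, then $\Psi(T)$ is semilinear.
\end{lemma}
\begin{proof}
Count the input letters in new output coordinates instead of reading them, and
prefix every computation with an edge reading $\#$. This shows that
$\{\#\}\times\Psi(T)$ is an $M$-transduction. In a $\lambda$-free transducer for
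it, each accepting computation has just one edge. Hence $\Psi(T)$ is a finite
union of output sets.
\end{proof}

\begin{definition}
An \emph{$M$-grammar} has an alphabet $V=N\uplus X$ of nonterminals and
terminals, and an $M$-transduction $R_B\subseteq V^*\times\Z^d$ for each $B\in N$.
Each $(\beta,c)\in R_B$ gives a \emph{rule} $B\to_c\beta$ of \emph{weight} $c$. We
write $\alpha\Rightarrow_c\alpha'$ if $\alpha'$ arises from $\alpha$ by zero or more
rule applications of total weight $c$. The nonterminal $B$ \emph{generates}
$T(B)=\{(w,c)\in X^*\times\Z^d\mid B\Rightarrow_c w\}$.
\end{definition}

The next lemma is a weighted case of a theorem of van
Leeuwen~\cite{vanLeeuwen1974}.

\begin{lemma}\label{lem:short}
Let $M$ be \sli. In any $M$-grammar, the set $\{c\mid Z\Rightarrow_c\gamma\}$ is
semilinear for all $Z\in V$ and $\gamma\in V\cup\{\lambda\}$.
\end{lemma}
\begin{proof}
Let $h$ map a word over $V\uplus U$ to its vector of $V$-letter counts together
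with the sum of its $U$-letters. By Lemma~\ref{lem:parikh}, there are regular
languages $K_B$ with $h(K_B)=\Psi(R_B)$. The sentential forms derivable from $Z$
by rules $B\to\beta$ with $\beta\in K_B$ form a context-free language $K$. Whether
a rule is applicable, and how it changes the letter counts, does not depend on
the order of letters. Therefore
$h(K)=\{(\Psi(\alpha),c)\mid Z\Rightarrow_c\alpha\}$, and this set is semilinear by
Parikh's theorem. Since $\gamma$ is determined by $\Psi(\gamma)$, the set we want
is the slice at $\Psi(\gamma)$.
\end{proof}

\section{Membership Problems}\label{sec:membership}
Let $w$ be a word over the generators of $\M\Gamma$. An \emph{arc of $v$} joins an
occurrence of $a_v$ to an occurrence of $\bar a_v$, where $a_v$ must come first
unless $v$ is looped. Two arcs \emph{cross} if their endpoints alternate. A
\emph{pairing} of $w$ is a partition of its positions into arcs such that
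crossing arcs always belong to adjacent vertices. A \emph{cancellation} deletes
the two ends of an arc of $v$ that encloses only letters of vertices adjacent to
$v$.

\begin{lemma}\label{lem:pairing}
The following are equivalent: (i) $w=1$ in $\M\Gamma$; (ii) $w$ has a pairing;
(iii) $w$ can be reduced to $\lambda$ by cancellations.
\end{lemma}
\begin{proof}
For (i)$\Rightarrow$(ii), we check that the defining relations preserve the
existence of a pairing. Swapping consecutive letters of adjacent vertices either
reverses an arc of a looped vertex, or creates or removes one permitted
crossing. An inserted factor $a_v\bar a_v$ gets an arc of its own, and a deleted
one that forms an arc takes that arc with it. Suppose a deleted factor
$a_v\bar a_v$ lies on two different arcs. Then $v$ is looped, since otherwise the
first arc would run to the right, the second to the left, and they would cross.
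Join the two remaining ends. Any arc that crosses the new arc crossed one of the
old two, so we again have a pairing.

For (ii)$\Rightarrow$(iii), take a shortest arc. Every position it encloses lies
on an arc crossing it. It can thus be cancelled, and the other arcs form a
pairing of the remaining word. Finally, (iii) implies (i) because the defining
relations allow every cancellation.
\end{proof}

\begin{lemma}\label{lem:brackets}
Let $M=\M\Gamma$, and consider a sequence over $M\cup\{a,\bar a\}$ with product
$1$ in $M*\B$. Then its $a$'s and $\bar a$'s are well bracketed. Moreover, each
factor $a\,m_1\cdots m_k\,\bar a$ with all $m_i\in M$ satisfies $m_1\cdots m_k=1$.
\end{lemma}
\begin{proof}
Spell the sequence in generators and take a pairing. The arcs joining $a$ to
$\bar a$ begin with $a$ and cross no arc, so they form the bracket matching. The
letters enclosed by such an arc are paired among themselves.
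\end{proof}

\begin{lemma}\label{lem:upper}
For every $\Gamma$, the languages in $\VA(\M\Gamma)$ are context-sensitive and
belong to $\NP$.
\end{lemma}
\begin{proof}
On an input of length $n$, guess a path from the initial state to a final state
that reads it. The path has at most $n$ edges, so its monoid elements are spelled
by a word of length $O(n)$. Guess cancellations that reduce this word to
$\lambda$. This takes polynomial time and linear space, and nondeterministic
linear space characterizes the context-sensitive languages.
\end{proof}

\begin{lemma}\label{lem:undecidable}
If $\Path$ is an induced subgraph of $\Gamma$, then some language in
$\VAl(\M\Gamma)$ is undecidable.
\end{lemma}
\begin{proof}
Fix a counter machine, with increments, decrements and zero tests on counters
ranging over $\N$, for which halting from given counter values is
undecidable~\cite{Minsky1967}. Encode the counter values as the exponents of
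distinct primes in a single number $n$. Each edge of the machine then becomes
finitely many edges with instructions of the form
\[ kt+r\longmapsto \ell t+r\qquad(t\in\N), \]
for constants $k,\ell,r$. For the counter of the prime $p$, an increment is
$t\mapsto pt$, a decrement is $pt\mapsto t$, and a zero test is a choice among
$pt+r\mapsto pt+r$ with $0<r<p$.

Let $u,x,y,v$ be the vertices of the induced path, in this order. We denote the
generators by the names of their vertices, and we use negative exponents for the
invertible generators $x$ and $y$. Our automaton first multiplies by $(uv)^j$ for
an arbitrary $j$. It then reads $c^n$ while multiplying by $x^n$. Next it silently
follows edges of the machine, multiplying for each instruction by some word
\[ W=x^{-r}\,(x^{-k}y)^t\;\bar v\;(y^{-1}x^{\ell})^{t'}\;\bar u\;x^r
   \qquad(t,t'\in\N). \]
In the halting state, it multiplies by any power of $x^{-1}$ and accepts.

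If $t'=t$, then $uv\,x^{kt+r}\,W=x^{\ell t+r}$, because consecutive vertices of the
path commute. So if the machine halts from $n$ after $j$ steps, then $c^n$ is
accepted.

Conversely, take a pairing of the generator word of an accepting path. Each
$\bar v$ is joined to a $v$ in the prefix $(uv)^j$, and no arc of $x$ crosses this
arc. Hence the exponent sum of $x$ before each $\bar v$ is zero. In the same way,
the exponent sum of $y$ before each $\bar u$ is zero. Thus, if the exponent sums of
$(x,y)$ are $(n',0)$ before a factor $W$, then $n'=kt+r$ and $t'=t$, and the sums
are $(\ell t+r,0)$ afterwards. The path therefore describes a halting run from
$n$. So $c^n$ is accepted exactly when the machine halts from $n$.
\end{proof}

\section{A Normal Form for Grammars}\label{sec:normal}
The following construction deals with erasing rules, chain rules and left
recursion at the same time.

\begin{lemma}\label{lem:greibach}
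Let $M$ be \sli. Suppose that a nonterminal $S$ of an $M$-grammar $G$ generates
$T\subseteq X^+\times\Z^d$. Then $T$ is also generated in an $M$-grammar $G'$ in
which the right-hand side of every rule begins with a terminal.
\end{lemma}
\begin{proof}
Pick $x_0\in X$ and add to $G$ a nonterminal $S'$ with the single rule
$S'\to_0x_0S$. Below, $\Rightarrow$ always refers to $G$. The set $N'$ of
nonterminals of $G'$ consists of symbols $A/Y$ for $A\in N$ and $Y\in V$. We will
ensure that
\begin{equation}\label{eq:corner}
T(A/Y)=\{(w,c)\mid w\in X^+,\ A\Rightarrow_c Yw\},
\end{equation}
so that $S'/x_0$ generates $T$.

To \emph{edit} a rule of $G$ means to replace each symbol $Z$ of its right-hand
side in one of two ways:
\begin{enumerate}[label=(\alph*)]
\item by some $\gamma\in V\cup\{\lambda\}$, adding to the weight some $e$ with
$Z\Rightarrow_e\gamma$;
\item if $Z\in N$, by the two symbols $x\,(Z/x)$ for some $x\in X$.
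\end{enumerate}
Whenever an edited rule has the form $B\to_cY\beta$ with $Y\in V$ and
$\beta\in X(X\cup N')^*$, we give $G'$, for every $A\in N$, the rules
\[ A/Y\to_c\beta\,(A/B)\qquad\text{and}\qquad
   A/Y\to_{c+e}\beta\quad\text{for all $e$ with }A\Rightarrow_eB. \]

These rules form an $M$-grammar. Indeed, a transducer for the right-hand sides of
$A/Y$ guesses $B$ and simulates a transducer for $R_B$, reading a replacement in
place of each symbol. Its finite control suppresses the leading $Y$ and checks
the shape of $\beta$. At the end it reads $A/B$ or outputs a suitable $e$. All
sets of weights $e$ that occur are semilinear by Lemma~\ref{lem:short}.

For ``$\subseteq$'' in~\eqref{eq:corner}, use induction on the length of a
derivation in $G'$ and consider its first rule. Each $Z/x$ in $\beta$ derives a word
$u$ with $Z\Rightarrow xu$ at the same weight. Hence $\beta$ derives a word
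$w_1\in X^+$ with $B\Rightarrow Yw_1$. Moreover, $A\Rightarrow Bw_2$, where $w_2$ is
the word derived from $A/B$ or is empty, according to the type of the rule. Thus
$A\Rightarrow Yw_1w_2$, and the weights add up as required.

For ``$\supseteq$'', use induction on $|w|$. In a derivation tree for
$A\Rightarrow_cYw$, take the lowest node that lies above both the leaf $Y$ and the
first letter of $w$. Let $B$ be its label and $Yw_1$ its yield, where $w=w_1w_2$ and
$w_1\ne\lambda$. The rest of the tree witnesses $A\Rightarrow Bw_2$. One child of the
node has yield exactly $Y$, and all others have terminal yields. Edit the rule at
this node as follows. A child whose yield has length at most one is replaced by
that yield, using~(a) with the weight of its subtree. A child $Z$ with yield $xu$,
$u\ne\lambda$, is replaced by $x\,(Z/x)$. The result is $Y\beta$, where $\beta$ begins
with the first letter of $w$. Apply the first type of rule if $w_2\ne\lambda$, and
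the second type otherwise. All the words $u$ and $w_2$ are shorter than $w$, so by
induction $G'$ derives them, with the right weights, from the corresponding
nonterminals.
\end{proof}

\section{Silent Transitions}\label{sec:silent}
We begin with the decomposition of the graph, which follows~\cite{Zetzsche2013}.

\begin{lemma}\label{lem:graph}
A nonempty graph that satisfies the hypothesis and condition~(5) of
Theorem~\ref{thm:main} has a looped vertex adjacent to all vertices, or an
isolated unlooped vertex.
\end{lemma}
\begin{proof}
If no vertex is looped, all vertices are isolated. Otherwise, choose a looped
vertex $x$ with as many unlooped neighbors as possible. If $x$ is not adjacent to
all vertices, it misses an unlooped vertex $v$. Suppose $v$ has a neighbor $y$,
which must be looped. By the choice of $x$, some unlooped $u$ is adjacent to $x$
but not to $y$. Then $u,x,y,v$ induce $\Path$, a contradiction. So $v$ is isolated.
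\end{proof}

\paragraph{Counters}
Let $K$ be $\Z$ or $\B$. For an integer $z$, put $[z]=a^z$ if $z\ge0$ and
$[z]=\bar a^{\,|z|}$ otherwise. Given integers $z_1,\ldots,z_n$, we call the numbers
$h_i=z_1+\cdots+z_i$ their \emph{heights}. The condition
\begin{equation}\label{eq:counter}
[z_1]\cdots[z_n]=1\quad\text{in $K$}
\end{equation}
says that $h_n=0$ and, if $K=\B$, that no height is negative. For a transducer $\A$
with outputs in $\Z\times\Z^d$, consider the accepting computations whose successive
outputs $(z_1,c_1),\ldots,(z_n,c_n)$ satisfy~\eqref{eq:counter}. Let $T_K(\A)$ be the
set of pairs $(w,c_1+\cdots+c_n)$, where $w$ is the input of such a computation.

\begin{lemma}\label{lem:smooth}
If $\A$ is a $\lambda$-free transducer over $M$, then $T_K(\A)$ is performed by a
$\lambda$-free transducer over $M\times K$.
\end{lemma}
\begin{proof}
Using parallel edges, we may assume that each edge $e$ has a linear output set
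$b_e+\langle P_e\rangle$. Let $k$ bound the absolute values of the first coordinates
of all $b_e$ and all periods. A period is \emph{positive} or \emph{negative}
according to its first coordinate.

On a path $e_1\cdots e_n$, call a period in $P_{e_j}$ \emph{available} at step $i$,
with one restriction: if $K=\B$, we require $j\le i$ for positive periods and
$j\ge i$ for negative ones. A \emph{relaxed} computation outputs, at step $i$, the
vector $b_{e_i}$ plus any sum of periods available there. Admitting relaxed
computations does not change $T_K(\A)$. Indeed, moving every period back to its
step $j$ preserves the total output, and for $K=\B$ it lowers no height.

Fix the path and the total output of a relaxed computation that
satisfies~\eqref{eq:counter}. Among all such computations, choose one that minimizes
$\sum_i|h_i|$. We claim that $|z_i|\le2k$ for all $i$.
\begin{itemize}
\item If $z_i>2k$, then step $i$ uses a positive period. If $h_i>k$, move it to step
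$i+1$. Otherwise $h_{i-1}<-k$, so $K=\Z$, and we move it to step $i-1$.
\item If $z_i<-2k$, then step $i$ uses a negative period. If $h_{i-1}>k$, move it to
step $i-1$. Otherwise $h_i<-k$, so $K=\Z$, and we move it to step $i+1$.
\end{itemize}
In each case the new step exists, since $h_0=h_n=0$, and the period is available
there. Exactly one height changes, and it moves toward zero without changing
sign. This contradicts minimality and proves the claim.

The new transducer has states $(D,p,F)$, where $p$ is a state of $\A$, and $D$ and $F$
are the sets of edges used so far and still to be used. Such a state is initial if
$p$ is initial and $D=\emptyset$, and final if $p$ is final and $F=\emptyset$. An edge
$e=(p,x,m,b_e+\langle P_e\rangle,q)$ is simulated by passing from $(D,p,F\cup\{e\})$ to
$(D\cup\{e\},q,F)$. At step $i$ of a path from an initial to a final state, we have
$D\cup\{e\}=\{e_1,\ldots,e_i\}$ and $F\cup\{e\}=\{e_i,\ldots,e_n\}$. These sets
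determine the set $P$ of available periods. For each $z$ with $|z|\le2k$, we provide
an edge between the two states that reads $x$, carries $(m,[z])$, and has as output
set the slice $\{c\mid(z,c)\in b_e+\langle P\rangle\}$. The accepting computations of
this transducer correspond to the relaxed accepting computations that
satisfy~\eqref{eq:counter} and have all $|z_i|\le2k$. Hence it performs $T_K(\A)$.
\end{proof}

\begin{lemma}\label{lem:z}
If $M$ is \sli, then so is $M\times\Z$.
\end{lemma}
\begin{proof}
Let $T\subseteq X^+\times\Z^d$ be performed by a transducer over $M\times\Z$. Turn the
$\Z$-component into a first output coordinate, and exclude the empty input by means
of the finite control. The resulting $M$-transduction is performed by a
$\lambda$-free transducer $\A$. Since $T=T_\Z(\A)$, Lemma~\ref{lem:smooth} applies.
\end{proof}

\begin{lemma}\label{lem:b}
The monoids $\One$ and $\B$ are \sli.
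\end{lemma}
\begin{proof}
Let $\A$ perform $T\subseteq X^+\times\Z^d$. Over $\One$, the outputs of the
computations from $p$ to $q$ that read a given letter $x$ form a semilinear set, by
Lemma~\ref{lem:context-free}. We use one edge with this output set for each $p,x,q$.

Over $\B$, split edges so that each carries $1$, $a$ or $\bar a$. Let $O_{p,x,q}$ consist
of all $(z,c)$ such that some computation from $p$ to $q$ reads $x$, has product $[z]$,
and outputs $c$. For $z\ge0$ and $g\in\B$, we have $g=[z]$ iff $g\bar a^z=1$, and
$g=[-z]$ iff $a^zg=1$. A transducer can therefore guess and verify $z$ in a loop after
or before the computation, recording it as output. So $O_{p,x,q}$ is semilinear by
Lemma~\ref{lem:context-free}. Let $\A'$ be the transducer over $\One$ with the same
states as $\A$ and the edges $(p,x,1,O_{p,x,q},q)$. Clearly $T_\B(\A')\subseteq T$.

Conversely, cut an accepting computation of $\A$ between each two consecutive input
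letters, at a point where the counter is lowest in that stretch. Each piece reads one
letter and attains its lowest counter value at one of its ends. (This includes the
first and last pieces, as the counter starts and ends at zero.) The product of each
piece thus has the form $[z]$. Hence $T=T_\B(\A')$, and Lemma~\ref{lem:smooth} applies.
\end{proof}

\paragraph{Stacks}
It remains to treat the free product with $\B$.

\begin{lemma}\label{lem:stack}
Let $M=\M\Gamma$ for a nonempty graph $\Gamma$. If $M$ is \sli, then so is $M*\B$.
\end{lemma}
\begin{proof}
Let a transducer over $M*\B$ perform $T\subseteq X^+\times\Z^d$.

\emph{From the transducer to a grammar.} Split edges so that each either carries an
element of $M$, or is a $\lambda$-transition with output $0$ that carries $a$ or $\bar a$.
Call the latter \emph{bracket edges}. For each $a$-edge $p'\to p$ and each $\bar a$-edge
$q\to q'$, add an edge $p'\to q'$ that reads a new letter $B_{p,q}$, carries $1$, and
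outputs $0$. We take all $B_{p,q}$ as nonterminals. The rules for $B_{p,q}$ are given by
the valid computations from $p$ to $q$ without bracket edges. This is an $M$-grammar.

Replace an edge reading $B_{p,q}$ by its $a$-edge, a computation giving a rule for
$B_{p,q}$, and its $\bar a$-edge. This preserves validity and applies that rule to the
input and output. By Lemma~\ref{lem:brackets}, applied to an innermost pair of
brackets, every valid computation with bracket edges arises in this way from one with
fewer. So $T(B_{p,q})$ is the set of pairs in $X^*\times\Z^d$ given by valid computations
from $p$ to $q$. A new nonterminal with rules of weight $0$ leading to the $B_{p,q}$ with
$p$ initial and $q$ final therefore generates $T$. By Lemma~\ref{lem:greibach}, we have
$T=T(S)$ in an $M$-grammar whose right-hand sides all begin with a terminal. From now
on we use this grammar.

\emph{From the grammar to a transducer.} By hypothesis, each $R_B$ is performed by a
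$\lambda$-free transducer $\A_B$ over $M$. By copying edges, we arrange that $\A_B$ has a
single initial state $i_B$ without incoming edges and a single final state $f$ without
outgoing edges. The $\A_B$ share $f$ and no other state. Edges that leave $i_B$ and read
a nonterminal are useless, and we delete them. Now multiply the monoid element of each
edge leaving an $i_B$ by $a$ on the left, and that of each edge entering $f$ by $\bar a$
on the right. A path from $i_B$ to $f$ that had product $m$ now has product $am\bar a$.
By Lemma~\ref{lem:brackets}, the valid computations from $i_B$ to $f$ in $\A_B$ still
give exactly the rules for $B$.

Identify the states other than $f$ with distinct natural numbers. Let $b,\bar b$ be the
letters of some vertex of $\Gamma$, so that $b^q\bar b^{q'}=1$ iff $q=q'$. To the union
of the $\A_B$, add the following $\lambda$-transitions, where $D$ ranges over
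nonterminals:
\begin{center}
\begin{tabular}{lll}
\emph{call} & $(p,\lambda,\,g\,ab^q,\,O,i_D)$
   & for each edge $(p,D,g,O,q)$ with $q\ne f$,\\[2pt]
\emph{tail call} & $(p,\lambda,\,g,\,O,i_D)$
   & for each edge $(p,D,g,O,f)$,\\[2pt]
\emph{return} & $(f,\lambda,\,\bar b^q\bar a,\,\{0\},q)$
   & for each state $q\ne f$.
\end{tabular}
\end{center}
To \emph{expand} an edge $(p,D,g,O,q)$ in a computation, choose a valid computation
$\rho$ from $i_D$ to $f$ in $\A_D$. If $q\ne f$, replace the edge by its call, then $\rho$,
then the return to $q$. If $q=f$, replace it by its tail call followed by $\rho$. An
expansion preserves the endpoints and the product, and it applies the rule given by
$\rho$ to the input and output.

We claim that every valid computation from $i_S$ to $f$ that uses an added edge is an
expansion of a shorter one. Consider its first visit to $f$. A call or tail call must
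precede this visit. Otherwise the product so far has the form $am\bar a$, a return comes
next, and the $\bar a$ of that return is unmatched. The last such call or tail call leads
to some $i_D$ and is followed by a computation $\rho$ in $\A_D$ that ends at the first
visit to $f$. By Lemma~\ref{lem:brackets}, $\rho$ is valid. For a tail call, this proves
the claim. For a call carrying $g\,ab^q$, the displayed $a$ is still unmatched after
$\rho$, so a return to some $q'$ follows. Omitting $\rho$ from the product leaves the factor
$ab^q\bar b^{q'}\bar a$. Lemma~\ref{lem:brackets} gives $q'=q$, and the claim holds again.

The valid computations from $i_S$ to $f$ are thus exactly those obtained by repeated
expansion from the valid computations from $i_S$ to $f$ in $\A_S$. Hence, if we delete the
edges that read nonterminals, make $i_S$ initial and make $f$ final, we obtain a
transducer that performs $T(S)=T$.

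\emph{Removing the $\lambda$-transitions.} After a call or a tail call, the next edge
reads a letter. A return cannot follow a return. So no path contains three consecutive
$\lambda$-transitions, and only finitely many paths read exactly one letter. Use one edge
for each of these paths, carrying the product of its monoid elements and the sum of its
output sets. Since $T$ contains only nonempty inputs, the resulting $\lambda$-free
transducer performs $T$.
\end{proof}

We can now assemble the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, (1) implies (2) and (3). Each of these implies (4), and (4)
implies (5) by Lemma~\ref{lem:undecidable}.

Assume (5). We show by induction on the number of vertices that $\M\Gamma$ is \sli. The
empty graph is covered by Lemma~\ref{lem:b}. Otherwise, delete the vertex provided by
Lemma~\ref{lem:graph}. The remaining graph $\Gamma'$ inherits our assumptions, and
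$\M\Gamma$ is $\M\Gamma'\times\Z$ or $\M\Gamma'*\B$. In the first case, apply
Lemma~\ref{lem:z}. In the second, apply Lemma~\ref{lem:stack} if $\Gamma'$ is nonempty and
Lemma~\ref{lem:b} if it is empty.

Now let $L\in\VAl(\M\Gamma)$. Then $(L\setminus\{\lambda\})\times\{0\}$ is an
$\M\Gamma$-transduction, so it has a $\lambda$-free transducer. Delete the edges with empty
output set and forget the outputs. Introduce a new initial state with copies of the edges
that leave the old ones, and make it final iff $\lambda\in L$. This is a $\lambda$-free
valence automaton for $L$, which proves (1).
\end{proof}

The last proof is the counting argument of~\cite{Greibach1978,Zetzsche2013}.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We have $\M\Gamma\cong\B^r\times\Z^s$, where $r$ is the number of unlooped vertices. For
$r\le1$, Theorem~\ref{thm:main} applies. For $r\ge2$, consider
\[ L=\{wc^j\mid w\in\{0,1\}^*,\ j\le\bin(w)\}, \]
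where $\bin(w)$ is the number with binary expansion $w$. Two partially blind counters
accept $L$ as follows. For each bit, silently move any number of units from the first
counter to the second, then move any number back while doubling them, and finally add
the bit to the first counter. After $w$, the counters sum to at most $\bin(w)$, and the
first can equal $\bin(w)$. Then decrement the first counter for each $c$, and empty both
silently.

Suppose a $\lambda$-free automaton over $\B^r\times\Z^s$ accepts $L$. We may assume that
each edge reads one letter. For every $w\in\{0,1\}^n$, fix an accepting path for
$wc^{\bin(w)}$. After $w$, its product has a right inverse, so it is described by $r+s$
counter values of size $O(n)$. There are only polynomially many pairs of a state and such
a product. For large $n$, two words $w,w'$ with $\bin(w)<\bin(w')$ therefore lead to the
same pair. Then $wc^{\bin(w')}\notin L$ is accepted, a contradiction.
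\end{proof}

\end{document}
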